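# PERFECT GROUPS ACTING ON THE K3 MANIFOLD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite perfect groups which act locally linearly on the topological 4-manifold underlying a K3 surface. The non-trivial ones are $A_5$, $L_2(7)$, $A_6$ and $M_{20}=2^4{:}A_5$, the four which act holomorphically. In particular, no other perfect group acts smoothly on a homotopy K3 surface, whatever its smooth structure.

## Introduction

Let $X$ be the closed topological 4-manifold underlying a complex K3 surface. It is simply connected, and $L=H^2(X,\mathbf Z)$ is even and unimodular of signature $(3,19)$. By Freedman's theorem, every smooth homotopy K3 surface is homeomorphic to $X$.

An action of a finite group on $X$ is **locally linear** if each point has a chart in which its stabilizer acts linearly. An action which is smooth for some smooth structure is locally linear. All our groups are finite, and all actions on $X$ are effective and locally linear.

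Nikulin [Ni], Mukai [Mu] and Xiao [Xi] classified the groups which act holomorphically on a K3 surface and fix its 2-form. A perfect group fixes the 2-form automatically. Their list contains four non-trivial perfect groups: $A_5$, $L_2(7)$, $A_6$ and $M_{20}=\mathbf F_4^2{:}SL_2(4)$.

The classification as a whole fails topologically, since $C_p$ acts on $X$ for every prime $p>3$ [Ed1]. We ask whether its non-solvable part survives. The corresponding question was answered for $\mathbf{CP}^2$ by Hambleton–Lee [HL] and Wilczyński [Wi], and was studied for manifolds with $b_2\le 2$ by Mecchia–Zimmermann [MZ]. For homotopy K3 surfaces, Chen and Kwasik obtained restrictions for certain exotic smooth structures [CK1] and in the presence of an invariant symplectic form [CK2]. We need no such structure.

**Theorem A.** *A non-abelian simple group acts on $X$ if and only if it is $A_5$, $L_2(7)$ or $A_6$.*

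This is a special case of the main result.

**Theorem B.** *A non-trivial perfect group acts on $X$ if and only if it is $A_5$, $L_2(7)$, $A_6$ or $M_{20}$.*

Applying Theorem B to the last term of the derived series gives:

**Corollary C.** *A non-solvable group acting on $X$ has one of these four groups as a normal subgroup with solvable quotient. In particular, it has exactly one non-abelian composition factor.*

**Remark D.**

(1) Nothing is assumed about the fixed sets or the action on cohomology. The group may act non-trivially on the positive part of $H^2(X,\mathbf R)$.

(2) The lattice alone does not account for the list. For example, $O(L)$ contains $W(E_8)$, and hence $A_7$, $SL_2(5)$ and $A_5\times A_5$. None of these acts on $X$.

(3) We do not classify the solvable groups, nor the actions up to conjugacy. The proof uses the classification of finite simple groups, through the tables in [HM].

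Our tools are the Lefschetz and $G$-signature formulas, Smith theory in the form given by Edmonds [Ed2], and discriminant groups of invariant sublattices of $L$. Recovering the character of $L$ from fixed sets is Mukai's method [Mu]. We also repeatedly let a group act on the fixed set of an element which it normalizes, and compare the point stabilizers with linear groups. For $A_5$ in the holomorphic setting, both arguments appear in [Zh, Lemmas 1.6 and 3.2].

**Notation.**

**1.** Names and character tables of groups follow [Atlas]. The cyclic group of order $n$ is $C_n$.

**2.** A group is **quasi-simple** if it is a perfect central extension of a non-abelian simple group. A **component** of a group is a quasi-simple subnormal subgroup.

**3.** For a group or an element $H$ acting on $X$, we write $X^H$ for the fixed set, $L^H$ for the invariant sublattice and $L_H=(L^H)^\perp$. The Euler number is denoted by $\chi$.

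## §1. Preliminary Results

**(1.0).** Let $G$ act on $X$. The signature is non-zero, so $G$ preserves the orientation and each stabilizer $G_x$ embeds in $SO(4)$. For $g\ne1$, the set $X^g$ is a disjoint union of points and locally flat surfaces. If $g$ has odd prime order, we orient these surfaces so that $g$ rotates their normal planes by an angle in $(0,\pi)$.

Fix a $G$-invariant orthogonal decomposition $L\otimes\mathbf R=H^+\oplus H^-$ into definite subspaces of dimensions 3 and 19. If $G$ is perfect, its image in $O(H^+)$ is $1$ or $A_5$. Its solvable normal subgroups and its elements of order 7 then act trivially on $H^+$.

We use the following known facts.

**1.0A** (Lefschetz and Smith; see [Br]). We have $\chi(X^g)=2+\operatorname{tr}(g|L)$. A $p$-group $P$ has an orbit whose length divides $\chi(X)=24$. Moreover $\chi(X^P)\equiv24 \pmod p$, and the total mod $p$ Betti number does not increase on passing to the fixed set of a $p$-group.

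**1.0B** [Ed2, §2]. Let $g$ have prime order $p$. The $\langle g\rangle$-module $L\otimes \mathbf Z_p$ is a sum of $t$ trivial, $c$ cyclotomic and $r$ regular modules, so that $t+(p-1)c+pr=22$. If $X^g\neq\emptyset$, its mod $p$ Betti numbers satisfy
$$b_0+b_2=t+2,\qquad b_1=c.$$
Put $j(g)=c+r$. Then $\operatorname{rank}L_g=(p-1)j(g)$ and $\chi(X^g)=24-p\,j(g)$.

**1.0C** [Wa, §14B], [Ed2]. Put $\operatorname{sign}(g)=\operatorname{tr}(g|H^+)-\operatorname{tr}(g|H^-)$. For an involution, this is the sum of the self-intersections of the fixed surfaces. For an element of order 3 with finite fixed set, it is a sum of terms $\pm\frac13$, one for each fixed point.

**1.0D** [Ed2, §3]. The unique spin structure gives a central extension $\widehat G$ of $G$ by $C_2$. Over each $G_x$, this is the pull-back of $\operatorname{Spin}(4)\to SO(4)$. In the topological category, one obtains $\widehat G$ by lifting to the universal cover of the space of oriented charts $\mathbf R^4\to X$. That space has fundamental group $\pi_1(SO(4))$, by [FQ, §8.7] and the vanishing of $w_2(X)$.

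An involution is **even** if it lifts to an element of order 2, and **odd** otherwise. An even involution has only isolated fixed points. The fixed set of an odd involution is a union of orientable surfaces. Two distinct even involutions have no common fixed point, since both would act there as $-1$.

**1.0E** [Mc], [Ru]. The kernel $K$ of $G\to O(L)$ is abelian of rank at most 2 and has odd order.

**1.0F.** Odd order subgroups of $SO(4)$ are abelian of rank at most 2. Elementary abelian 2-subgroups are diagonalizable, so have rank at most 3. Thus (1.0A) gives, for subgroups of $G$:

- a $p$-group with $p\ge5$ is abelian of rank at most 2;
- a 3-group has an abelian subgroup of rank at most 2 and index at most 3;
- an elementary abelian 2-group has rank at most 6.

The non-trivial finite perfect subgroups of $SO(4)$ are $A_5$, $SL_2(5)$ and $SL_2(5)\circ SL_2(5)$. The centralizer in $SO(4)$ of an element of odd prime order lies in a copy of $U(2)$. It contains no $A_4$, because every four-group in $U(2)$ contains $-1$.

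**1.0G.** The irreducible rational representations of $A_5$ have degrees 1, 4, 5 and $6=3+3'$. Their traces on elements of orders 2, 3, 5 are respectively
$$(1,1,1),\qquad(0,1,-1),\qquad(1,-1,0),\qquad(-2,0,1).$$

**Lemma 1.1.** *Let $z$ be an involution acting trivially on $H^+$, and let $F=X^z$.*

(1) *If $z$ is odd, then $\chi(F)+F\cdot F=8$.*

(2) *If $z$ is even, then $F$ consists of 8 points and $L_z\cong E_8(-2)$.*

*Proof.* We have $\chi(F)+\operatorname{sign}(z)=2+2\operatorname{tr}(z|H^+)=8$. By (1.0C), this gives (1) and the first part of (2).

In the even case, (1.0B) gives $(t,c,r)=(6,0,8)$. So $L_z=(1-z)L$ has rank 8. Since
$$(1-z)x\cdot(1-z)y=2\,(x\cdot y-x\cdot zy),$$
we can write $L_z=M(2)$ with $M$ integral. The discriminant group of $L_z$ is killed by 2, so $M$ is unimodular. As $F$ is finite, $x\cdot zx$ is always even [Br, VII.7.4]. Hence $M$ is even. It is negative definite, so it is $E_8(-1)$. ∎

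**Lemma 1.2.** *Let $g$ have prime order $p\ge5$, and suppose that $ygy^{-1}=g^k$. Let $m$ be the order of $k$ in $\mathbf F_p^*/\{\pm1\}$. Then $m$ divides the length of every $\langle y\rangle$-orbit on the connected components of $X^g$. Hence $m$ divides $24-p\,j(g)$. In particular, if $g\notin K$, then:*

(1) *$(p,m)$ is none of $(11,5)$, $(13,3)$, $(17,4)$, $(19,9)$;*

(2) *if $(p,m)=(7,3)$, then $j(g)=3$;*

(3) *if $(p,m)=(5,2)$, then $j(g)$ is even.*

*Proof.* It suffices to show that $k=\pm1$ when $y$ preserves a connected component.

On a surface, the normal rotation angle is determined up to sign, so this is clear. At an isolated point with rotation numbers $(a,b)$, conjugacy in $SO(4)$ gives $(ka,kb)=\pm(a,b)$ or $\pm(b,a)$. In either case $k^2=1$.

The numbered assertions follow from $1\le j(g)\le 22/(p-1)$. ∎

**Lemma 1.3.** *Let $P\cong C_p\times C_p$ act on $X$, with $p\ge5$. Then $X^P$ is a finite set of $n\le24$ points, and $n\equiv24\pmod p$. If $n=24$, then $P\le K$. An element of $N_G(P)$ fixing $x\in X^P$ acts on $P$ by a signed permutation matrix, in a basis depending only on $x$.*

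*Proof.* At $x$, the group $P$ acts by two independent characters $\lambda,\mu$. So $x$ is isolated, and its stabilizer in $N_G(P)$ preserves $\{\lambda^{\pm1},\mu^{\pm1}\}$. The conditions on $n$ come from (1.0A).

If $n=24$, then $X^g$ has total Betti number 24 for every $g\in P\setminus\{1\}$. Thus $t+c=22$, which forces $t=22$. ∎

**Lemma 1.4.** *Let $g$ have odd prime order $p$, and suppose that $c=0$. Let $D\le G$ be a 2-group with $dgd^{-1}=g^{\varepsilon(d)}$ for a character $\varepsilon:D\to\{\pm1\}$. Then the $\mathbf F_p[D]$-module*
$$\mathbf F_p\oplus\mathbf F_p\oplus\big(\varepsilon\otimes\widehat H^0(\langle g\rangle,L)\big)$$
*is the permutation module on the connected components of $X^g$, with each sphere counted twice.*

*Proof.* By (1.0B), $F=X^g$ is non-empty and consists of points and spheres. Restriction gives a $D$-isomorphism
$$H^8_{\langle g\rangle}(X,\mathbf Z_p)\cong H^8_{\langle g\rangle}(F,\mathbf Z_p).$$
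The group $D$ acts on $H^{2i}(\langle g\rangle,\mathbf Z_p)$ by $\varepsilon^i$.

As $c=0$, the Borel spectral sequence of $X$ is concentrated in even degrees and degenerates. So the left side has the composition factors of the module in the statement.

The right side is $H^0(F,\mathbf F_p)\oplus(\varepsilon\otimes H^2(F,\mathbf F_p))$. An element $d$ multiplies the orientations chosen in (1.0) by $\varepsilon(d)$. So the second summand is the permutation module on the spheres. Finally, $\mathbf F_p[D]$ is semisimple. ∎

**Lemma 1.5.** *Suppose that $G$ has trivial Schur multiplier and contains an elementary abelian 2-group $E$ with $X^E=\emptyset$. Then every $u\in G$ of odd order fixes a subspace of $L_G\otimes\mathbf Q$ of dimension at least $\operatorname{rank}L^G$.*

*Proof.* Since $H^3(G,\mathbf Z)=0$, every class in $L^G$ lifts to $H^2_G(X,\mathbf Z)$.

Suppose that $x\cdot y$ is odd for some $x,y\in L^G$. The product of their lifts gives a class in $H^4_E(X,\mathbf F_2)$ with integral 1 over $X$. By the projection formula, $H^*(E,\mathbf F_2)\to H^*_E(X,\mathbf F_2)$ is injective. Borel's fixed point criterion [Hs, Ch. IV, §1] then gives $X^E\ne\emptyset$, a contradiction.

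So all products in $L^G$ are even, and its discriminant group maps onto $(\mathbf Z/2)^{\operatorname{rank}L^G}$. The discriminant groups of $L^G$ and $L_G$ are isomorphic as $G$-modules. Hence $L_G^*/2L_G^*$ has a trivial quotient of dimension $\operatorname{rank}L^G$. For $u$ of odd order, the dimension of the fixed space is the same in characteristics 0 and 2. ∎

## §2. Centres and quasi-simple groups

In this section, $G$ is a perfect group acting on $X$. We first control its normal subgroups of odd order and its centre. We then determine the quasi-simple groups in Theorem 2.5.

**Lemma 2.1.**

(1) *Every normal subgroup of odd order is central. In particular, $K$ is central.*

(2) *If $G$ has a quotient $L_2(7)$, $2^3{:}L_3(2)$, $A_7$ or $A_8$, then some $g\in G$ of order 7 has $\dim (H^-)^g=1$.*

*Proof.* Let $P$ be a normal $p$-subgroup with $p\ge5$. If $P$ is cyclic, it is central. Otherwise its $p$-torsion subgroup is $\Omega\cong C_p\times C_p$.

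A non-trivial image of $G$ in $\operatorname{Aut}(\Omega)$ is a perfect subgroup of $SL_2(p)$, so has order at least 120. By Lemma 1.3, the stabilizer of a point of $X^\Omega$ has image of order at most 4. This would give $|X^\Omega|\ge30$, which is impossible. So $G$ centralizes $\Omega$. Its image in $\operatorname{Aut}(P)$ is then a $p$-group, hence trivial.

An abelian 3-group of rank at most 2 has solvable automorphism group. Together with (1.0E), this shows that $K$ is central.

Next let $p=7$ or $13$. Suppose that, in some quotient of $G$, a 3-element normalizes a Sylow $p$-subgroup without centralizing it. By the Frattini argument, the same holds for a 3-element $y$ and a Sylow $p$-subgroup $P$ of $G$. Then $y$ acts non-trivially on the $p$-torsion subgroup of $P$.

Every non-trivial 3-element of $GL_2(p)$ is diagonalizable of order 3. So some $g$ of order $p$ satisfies Lemma 1.2 with $m=3$. It is not central, so $g\notin K$. Therefore $p=7$ and $j(g)=3$. This proves (2), and shows that $L_3(3)$ is not a quotient of $G$.

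By (1.0F), the chief factors of $G$ inside a normal 3-subgroup have order at most 27. The only non-trivial perfect subgroup of $GL_3(3)$ is $L_3(3)$, so these factors are central. Thus $G$ acts on the normal 3-subgroup through a 3-group, hence trivially.

Finally, a normal subgroup of odd order is solvable, and we have shown that its Fitting subgroup is central. So it equals its Fitting subgroup. ∎

**Lemma 2.2.** *If $z\in G$ is a central involution, then $G$ preserves a connected component of $X^z$.*

*Proof.* Suppose not. Since $G$ is perfect, all its orbits on the connected components have length at least 5.

If $z$ is even, then $G$ is transitive on 8 points. Its image in $S_8$ is $L_2(7)$, $2^3{:}L_3(2)$ or $A_8$. But an element of order 7 fixes a sublattice of rank at least 2 in the rank 8 lattice $L_z\subset H^-$. This contradicts Lemma 2.1(2).

If $z$ is odd, then $t\le21$ by (1.0E), so $X^z$ has at most 11 connected components. For each of them, say $\Sigma$, the number $\chi(\Sigma)+\Sigma\cdot\Sigma$ is even. By Lemma 1.1, the greatest common divisor of the orbit lengths therefore divides 4.

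So there are two orbits, of lengths 5 and 6. Then $t=20$, and $L_z$ has rank 1 or 2. A perfect group acts trivially on such a lattice, whereas $z$ acts as $-1$. ∎

**Lemma 2.3.** *The group $SL_2(5)$ does not act on $X$.*

*Proof.* Suppose that $G=SL_2(5)$ acts. Let $z$ be its involution, and let $u$ and $g$ have orders 4 and 5.

The faithful irreducible rational representations of $G$ have degrees 8, 8 and 12. On both of degree 8, the trace of $g$ is $-2$. Since $u^2=z$, we have $\operatorname{tr}(u|L_z)=0$.

*Case 1: $z$ is even.* Here $\operatorname{rank}L^z=14$. The Lefschetz formula for $zg$ reads
$$|X^z\cap X^g|=4+\operatorname{tr}(g|L^z).$$
The left side is 8 or 3.

If it is 8, then $G$ fixes all eight points. It acts freely on a small sphere about each, so they are isolated in $X^g$. But $\chi(X^g)=2+4-2=4$. Hence $c=b_1(X^g)\ge6$, contradicting $4c\le22$.

If it is 3, then $g$ has trace $-1$ on $L^z$, and its fixed space there has dimension 2. So $G$ acts non-trivially on $H^+$, and (1.0G) forces $L^z\otimes\mathbf Q=6+4+4$. Then $\chi(X^u)=0$. But $X^u\subset X^z$ is finite, and it is non-empty by Lemma 2.2.

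*Case 2: $z$ is odd.* Put $w=\operatorname{rank}L_z$, so that $w\in\{8,12,16\}$. Then $b_1(X^z)\le16$ and $\chi(X^z)=24-2w$.

Let $\Sigma$ be any invariant connected component of $X^z$; one exists by Lemma 2.2. The group $A_5=G/\langle z\rangle$ acts faithfully on $\Sigma$ and preserves its orientation. The Riemann–Hurwitz formula leaves the following possibilities in genus at most 8, all with quotient a sphere:

| genus | 0 | 4 | 5 | 6 |
|---|---|---|---|---|
| branching | $(2,3,5)$ | $(2,5,5)$ | $(3,3,5)$ | $(2,2,2,3)$ |

The equivariant Thom class of $\Sigma$ restricts to a class in $H^2_G(\Sigma,\mathbf Z)$. This defines a $G$-line bundle $\nu$ of degree $\Sigma\cdot\Sigma$. Point stabilizers act on its fibres as they do on the normal planes.

Let $V<A_5$ be a four-group. It acts on $\nu^{\otimes2}$. At a fixed point, an involution of $V$ acts as $-1$ on both $\nu^{\otimes 2}$ and $T\Sigma$. So $\nu^{\otimes2}\otimes T^*\Sigma$ descends to $\Sigma/V$, and
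$$2\,\Sigma\cdot\Sigma\equiv\chi(\Sigma)\pmod 4.$$
As $L$ is even, $\Sigma$ has odd genus. So its genus is 5, and $u$ has no fixed point on it.

Since $b_1(X^z)\le16$, the other connected components are spheres, in orbits of lengths 5, 6 or at least 10. Comparing Euler numbers, there are $16-w\in\{8,4,0\}$ of them. Hence $w=16$ and $X^z=\Sigma$.

Lemma 1.1 now gives $\Sigma\cdot\Sigma=16$. This invariant class of positive square forces $G$ to act trivially on $H^+$. By (1.0G), $G$ acts trivially on the rank 6 lattice $L^z$. Thus $\chi(X^u)=8$, although $X^u=\emptyset$. ∎

**Proposition 2.4.** *The centre of $G$ has odd order.*

*Proof.* Let $z$ be a central involution, and apply Lemma 2.2. If $z$ is even, then $G<SO(4)$. So $G$ contains $SL_2(5)$, contrary to Lemma 2.3.

If $z$ is odd, then $G$ acts on a surface of genus at most 9, since $c\le19$. The kernel of this action is cyclic, hence central. The image is perfect, and has order at most $84\cdot8=672$ by Hurwitz's bound.

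Non-trivial perfect groups of such orders are quasi-simple [HP]. It follows that $G$ is $SL_2(5)$, $SL_2(7)$, $SL_2(9)$, $6.A_6$ or $SL_2(11)$. All of these except $SL_2(7)$ contain $SL_2(5)$.

The faithful irreducible characters of $SL_2(7)$ have degrees 4, 4, 6, 6 and 8. The two of degree 6 are Galois conjugate and quaternionic. They cannot occur in $L_z$, since they would require rank 24. So $L_z\otimes\mathbf C$ contains $4+\bar4$ or $8$. On either one, an element of order 7 has a 2-dimensional fixed space. This contradicts Lemma 2.1(2). ∎

**Theorem 2.5.** *If $G$ is quasi-simple, then $G$ is $A_5$, $L_2(7)$ or $A_6$.*

*Proof.* By Proposition 2.4, the centre has odd order. We may assume that $G\neq A_5$, so that $G$ acts trivially on $H^+$. Then $H^-$ is a non-trivial real representation of degree 19 with rational character.

The tables of [HM], together with the known characters of $A_n$ and $L_2(q)$, give the quasi-simple groups with odd centre which have such a representation. They are
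$$A_n\ (5\le n\le20),\qquad L_2(q)\ (q=7,8,11,13,16,17,19,25),$$
$$L_3(3),\ U_3(3),\ U_4(2),\ S_4(4),\ S_6(2),\ G_2(3),\ M_{11},\ M_{12},$$
and the triple covers of $A_6$, $A_7$ and $G_2(3)$.

Lemma 1.2(1) excludes $L_2(q)$ for $q=11,13,17,19$. It also excludes $M_{11}$, $M_{12}$, $L_3(3)$, $G_2(3)$ and $3.G_2(3)$. Moreover,
$$A_7\le A_n\ (n\ge7),\qquad A_7<S_6(2),\qquad L_2(16)<S_4(4),\qquad 3.A_6<3.A_7.$$
So it remains to exclude the following seven groups.

(a) $A_7$. An element of order 7 has $j=3$, by Lemma 1.2(2). The non-trivial rational constituents of degree at most 19 have degrees 6, 14 and 15. They contribute 1, 2 and 2 to $j$. So $H^-=1+6+6+6$. An element of order 5 then has $j=3$. As $A_7$ contains $5{:}4$, this contradicts Lemma 1.2(3).

(b) $U_3(3)$. Again an element of order 7 has $j=3$. The available non-trivial rational constituents are $6+6$, $7$, $7'+\overline{7'}$ and $14$. They contribute 2, 1, 2 and 2 to $j$. So $H^-=6+6+7$.

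Let $h$ generate the centre of a Sylow 3-subgroup $P\cong3^{1+2}$. Its trace on $H^-$ is $-3-3-2$. So $\chi(X^h)=-3$, $j(h)=9$ and $t\le4$. Thus $X^h$ has between 1 and 6 isolated points.

The non-abelian group $P$ fixes none of them, so their stabilizers in $P$ have order 9. But $N_G(P)$ permutes the four subgroups of order 9 transitively. This produces at least 12 isolated points.

(c) $U_4(2)$. A Sylow 3-subgroup is $C_3\wr C_3$. Its only abelian subgroup of index at most 3 has rank 3, contrary to (1.0F).

(d) $L_2(25)$. A Borel subgroup is $P{:}C_{12}$, where $C_{12}$ acts on $P=\mathbf F_{25}$ by multiplication. By Lemma 1.3, a point of $X^P$ has stabilizer in $C_{12}$ contained in $\{\pm1\}$. So $n=|X^P|$ is divisible by 6. Since $n\equiv4\pmod5$ and $n\le24$, we get $n=24$. Then $P\le K$, which is absurd.

(e) $L_2(8)$ and $L_2(16)$. These have trivial Schur multiplier. A Sylow 2-subgroup $E$ is elementary abelian of rank at least 3, and all its involutions are conjugate. If $E$ fixed a point, it would contain both even and odd involutions. So $X^E=\emptyset$.

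Let $u$ have order 9 or 17, respectively. Its fixed space in each non-trivial irreducible representation has dimension at most 1. As $L_G\otimes\mathbf C$ has at most two irreducible constituents, Lemma 1.5 gives $\operatorname{rank}L^G\le2$. But $G$ acts trivially on $H^+$.

(f) $3.A_6$. Let $h$ generate the centre. Taking determinants on its eigenspaces shows that $3\mid j(h)$. Hence $\chi(X^h)\equiv6\pmod9$. Also $b_0+b_2\le24$ and $b_1\le9$.

No connected component of $X^h$ is invariant, since $G\not<SO(4)$ and $A_6$ does not act faithfully on a surface of genus at most 4. So the orbits have length at least 6, and consist of points or spheres. A Sylow 3-subgroup is non-abelian and fixes no point of $X$. It therefore preserves no point or sphere.

Consequently, the stabilizer of a connected component is $C_3\times A_5$ or $C_3\times S_4$, of index 6 or 15. Both contain $C_3\times A_4$, so (1.0F) excludes isolated points. The conditions on $b_0+b_2$ and $\chi$ now force $X^h$ to consist of two orbits of six spheres. In particular, $j(h)=0$ and $h\in K$.

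An element $u$ of order 4 preserves none of these spheres. So $X^{hu}=\emptyset$, and $\operatorname{tr}(u|H^-)=-5$. The only irreducible characters of $A_6$ which are negative on $u$ have degree 5 and value $-1$. Hence $\operatorname{tr}(u|H^-)\ge-3$, a contradiction. ∎

## §3. The proof of Theorems A and B

Two tasks remain: excluding products of simple groups, and treating normal 2-subgroups.

**Lemma 3.1.** *No product $G_1\times G_2$ of two non-abelian simple groups acts on $X$.*

*Proof.* By Theorem 2.5 and the inclusion $A_5<A_6$, we may assume that each factor is $A_5$ or $L_2(7)$.

Suppose that $G_1=L_2(7)$, and let $g\in G_1$ have order 7. Then $j(g)=3$ and $t\le4$. So $X^g$ has at most six connected components. Since $\chi(X^g)=3$, one of them is a point.

By Lemma 1.2, an element of order 3 in $G_1$ permutes the connected components freely. The centralizer of this permutation is solvable, so $G_2$ preserves each of them. Thus $G_2$ fixes a point of $X^g$. As $G_2$ contains $A_4$, this contradicts (1.0F).

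Now suppose that $G_1\cong G_2\cong A_5$, and let $g\in G_1$ have order 5. We have $b_1(X^g)=c\le5$. A connected component of positive genus would be $G_2$-invariant and of genus 1 or 2. Since $A_5$ cannot act faithfully on such a surface, $c=0$. By (1.0F), the $G_2$-orbits of isolated points of $X^g$ have length 6 or at least 10.

Let $\tau\in G_1$ be an involution inverting $g$. Let $\alpha$ and $\beta$ be the multiplicities of its eigenvalues $1$ and $-1$ on $\widehat H^0(\langle g\rangle,L)$. Then $\alpha+\beta=22-5j(g)$, and Lemma 1.4 gives $\alpha\le2+\beta$.

The module $\widehat H^0(\langle g\rangle,L)$ is a quotient of $L^g$. Among the representations in (1.0G), only that of degree 6 contributes the eigenvalue $-1$ to $L^g$, and it does so twice. Hence $\beta\le2j(g)$. Therefore $22-5j(g)\le2+4j(g)$, so $j(g)\ge3$.

Thus $\operatorname{rank}L_{G_1}\ge12$, and likewise for $G_2$. Both factors must then act non-trivially on some irreducible rational constituent $U$ of $L\otimes\mathbf Q$. This constituent has no invariant real subspace of dimension at most 3 other than zero, so it lies in $H^-$. There are two possibilities.

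(i) $U=(3\otimes3)+(3'\otimes3')$, for a suitable labelling. Its 4-dimensional complement contains $H^+$ and so is trivial. Then $\chi(X^g)=2+3+4=9$. But $X^g$ consists of spheres and either 0 or 6 points, a contradiction.

(ii) $U=4\otimes4$. Its complement is either trivial or the representation 6 of one factor. We may assume that $G_1$ acts trivially on it. Then $\chi(X^g)=4$, so $X^g$ consists of two $G_2$-invariant spheres. For $h\in G_2$ of order 3, this gives $\chi(X^{gh})=4$. The Lefschetz formula gives $2-1+6=7$ or $2-1+0=1$ instead. ∎

**Proposition 3.2.** *A non-trivial perfect group $G$ without components which acts on $X$ is isomorphic to $M_{20}$.*

*Proof.* As $G$ has no components, its Fitting subgroup contains its own centralizer. By Lemma 2.1, the largest normal 2-subgroup $Q$ is therefore non-trivial.

Choose a minimal normal subgroup $N\cong C_2^a$ of $G$ in $Q$. Put $C=C_G(N)$ and $\overline G=G/C$. Then $Q\le C$. Proposition 2.4 and (1.0F) give $3\le a\le6$.

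*Step 1. We have $a=4$, and each non-trivial character of $N$ occurs exactly once in $L\otimes\mathbf Q$.*

Squaring in $\widehat G$ defines a $G$-invariant quadratic form $q:N\to\mathbf F_2$. Its non-trivial zeros are the even involutions. By Lemma 1.1, each of them has trace 3 on $H^-$, with $(-1)$-eigenspace of dimension 8. Since $N$ is irreducible, $q$ is zero or has non-degenerate polar form.

We shall use the following observation.

$(*)$ If $\dim(H^-)^N$ is 4 or 5, then $\overline G$ is not $L_3(2)$, $A_7$ or $A_8$.

Indeed, every element of order 7 then acts trivially on $L^N$, and Lemma 2.1(2) applies.

Suppose that $q=0$. Each non-trivial character of $N$ has multiplicity $16/2^a$, so $a\le4$. If $a=3$, then $\overline G=L_3(2)$ and $\dim(H^-)^N=5$, contrary to $(*)$. This proves Step 1 when $q=0$.

Suppose that $q$ is non-degenerate and $a=6$. Then $\overline G$ is an irreducible perfect subgroup of $\Omega_6^+(2)=A_8$ or $\Omega_6^-(2)=U_4(2)$. By [Atlas], it is $A_7$, $A_8$ or $U_4(2)$. Their orbit lengths on non-trivial characters are respectively
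$$(7,21,35),\qquad(28,35),\qquad(27,36).$$
Only the orbit of length 7 can occur in $H^-$, with multiplicity 1 or 2. An even involution has eight eigenvalues $-1$, so the multiplicity is 2. Then $\dim(H^-)^N=5$, contrary to $(*)$.

Suppose finally that $q$ is non-degenerate and $a=4$. Then $\overline G=\Omega_4^-(2)\cong A_5$. We identify $N$ with the even weight vectors in $\mathbf F_2^5$, the even involutions being those of weight 4.

The non-trivial characters form orbits of lengths 5 and 10. Their multiplicities $m_5,m_{10}$ satisfy
$$4m_5+4m_{10}=8,\qquad5m_5+10m_{10}\le19.$$
So $(m_5,m_{10})$ is $(1,1)$ or $(2,0)$.

In the second case, take $z=(1,1,1,1,0)$ and $v=(1,1,0,0,0)$. Then $v$ acts trivially on $L^z$, and hence on the discriminant group of $L_z\cong E_8(-2)$. So $v\equiv1\pmod2$ on $L_z$. The projections $(1\pm v)/2$ then split $E_8$ into two orthogonal summands of rank 4, which is impossible. This proves Step 1.

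*Step 2. The group $Q$ is elementary abelian, $C=Q\times K$, and $C/N$ is central in $G/N$.*

The lattice $L^N$ has signature $(3,4)$. So $G$ acts on it through a perfect subgroup of $SO(3)\times SO(4)$ with rational character. By (1.0F) and (1.0G), this image is $1$ or $A_5$, and
$$L^N\otimes\mathbf Q=7\cdot1,\qquad3\cdot1+4,\qquad\text{or}\qquad1+6. \tag{$**$}$$

The group $C$ acts by signs on the fifteen eigenlines of $N$. So $[C,C]$ acts trivially on them. If $C$ acted non-trivially on $L^N$, then $[C,C]$ would be a central extension of $A_5$, and $G$ would have a component.

Therefore $C/K$ embeds in $\{\pm1\}^{15}$. Hence $C=Q\times K$, with $Q$ elementary abelian. By (1.0F), $|Q/N|\le4$, so the perfect group $G$ centralizes $Q/N$. This proves Step 2.

The irreducible perfect subgroups of $GL_4(2)\cong A_8$ are $\Omega_4^-(2)$, $SL_2(4)$, $A_6$, $A_7$ and $A_8$. The last two are excluded by $(*)$.

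*Step 3. The group $\overline G$ is neither $\Omega_4^-(2)$ nor $A_6$.*

The group $A_6$ contains $\Omega_4^-(2)$. So in the second case we may replace $G$ by the last term of the derived series of the preimage of $\Omega_4^-(2)$. This group contains $N$. It has no components, since the centralizer of $N$ in it is solvable.

Thus assume that $\overline G=\Omega_4^-(2)$, with either possibility for $q$. The even weight module $N$ is projective over $\mathbf F_2[A_5]$. So it has a complement in $Q$, and this complement is central. Proposition 2.4 gives $Q=N$. As $A_5$ has no non-trivial perfect central extension of odd degree, $G/N=A_5$.

Let $h\in G$ have order 3, and let $D$ be a Sylow 2-subgroup of $N_G(\langle h\rangle)$. It contains the four-group $D_0=C_N(h)$ with index 2, and $D\setminus D_0$ inverts $h$. The element $h$ fixes three of the fifteen eigenlines. On these, $D_0$ acts by its three non-trivial characters.

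The group $D_0$ contains two vectors $z,z'$ of weight 4, which are even involutions. So $z'$ acts freely on the finite set $X^{hz}$. Hence
$$\chi(X^{hz})=2+\operatorname{tr}(h|L^N)+(1-1-1)$$
is even. This excludes the middle case of $(**)$.

Let $f\in\{7,1\}$ be the multiplicity of the trivial representation in the remaining cases. Over $\mathbf Z_3$, the lattice $L$ is the direct sum of its $N$-eigenlattices. The characters $3,3'$ of $A_5$ have 3-defect zero, so a constituent 6 splits off as a projective summand.

Therefore $c=0$ for $h$. The $D_0$-invariants of $\widehat H^0(\langle h\rangle,L)$ form a trivial $D$-module of dimension $f$.

Take $D_0$-invariants in Lemma 1.4. We find that the permutation module of $D/D_0\cong C_2$ on the $D_0$-orbits of connected components of $X^h$, with orbits of spheres counted twice, is
$$1+1+f\varepsilon.$$
This forces $f=1$, with one fixed element and one interchanged pair. An orbit of spheres would give two fixed elements or two interchanged pairs. So $X^h$ is finite.

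We now have $\operatorname{tr}(h|L)=1+3=4$, so $X^h$ consists of six points. Also $H^+$ is an irreducible representation of $A_5$ of degree 3, so $\operatorname{tr}(h|H^+)=0$. Hence $\operatorname{sign}(h)=-4$. But (1.0C) gives $|\operatorname{sign}(h)|\le6/3=2$. This proves Step 3.

*Step 4. We have $G\cong M_{20}$.*

Now $\overline G=SL_2(4)$, which is transitive on $N\setminus\{1\}$. So $q=0$. By Step 2, $G/N$ is $A_5$ or $SL_2(5)$.

Let $T$ be a Sylow 2-subgroup of $G$, and choose an involution $z\in N$ central in $T$. By (1.0D), $N/\langle z\rangle$ acts freely on the eight points of $X^z$, hence transitively. For $x\in X^z$ we obtain
$$T/N\cong T_x/\langle z\rangle< SO(4)/\{\pm1\}=SO(3)\times SO(3).$$
The group on the right contains no quaternion group of order 8. So $G/N=A_5$.

Every extension of $SL_2(4)$ by its natural module splits; see the two perfect groups of order 960 in [HP]. Hence $G\cong M_{20}$. ∎

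We now prove Theorem B, which includes Theorem A. Let $G\ne1$ be a perfect group acting on $X$. If $G$ has no components, then $G\cong M_{20}$ by Proposition 3.2.

Otherwise, its components are among $A_5$, $L_2(7)$ and $A_6$, by Theorem 2.5. Distinct components commute, so Lemma 3.1 shows that there is only one, say $S$. Since $\operatorname{Out}(S)$ is solvable, $G=S\times C_G(S)$.

The second factor is perfect and has no components. If it were non-trivial, it would be $M_{20}$, and $G$ would contain $S\times A_5$. This contradicts Lemma 3.1. Thus $G=S$.

Conversely, by [Mu], the groups $L_2(7)$, $M_{20}$ and $A_6\supset A_5$ act respectively on the K3 surfaces
$$x^3y+y^3z+z^3x+w^4=0,\qquad x^4+y^4+z^4+w^4+12xyzw=0$$
in $\mathbf P^3$, and $\sum x_i=\sum x_i^2=\sum x_i^3=0$ in $\mathbf P^5$. ∎
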